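\documentclass[final]{siamltex}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{remark}{\it Remark\/}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathbf{I}_{\rm ext}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mL}{\mathbf{L}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mr}{\mathbf{r}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\title{Global analysis of the stationary solutions of neural field equations without degree theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{STATIONARY SOLUTIONS WITHOUT DEGREE THEORY}{STATIONARY SOLUTIONS WITHOUT DEGREE THEORY}

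\begin{abstract}
Neural field equations govern the average membrane potential of populations of neurons spread over a piece of cortex. For a bounded cortex and a sigmoidal firing rate, Veltz and Faugeras used the Leray--Schauder degree to describe the stationary solutions: they obey an explicit bound, there is only one at small slope and at least one at every slope, their number is odd, and a connected set of them runs across any interval of slopes. We give a short and self-contained proof of these five properties. A contraction turns the equation into an equivalent finite system. One Gaussian integral then gives both existence and parity, and a minimality argument deduces connectedness from existence. The only fixed point theorem we assume is the contraction principle. The parity statement concerns non-critical solutions, as in the original proof, and a one-population model with exactly two stationary solutions shows that this restriction cannot be removed.
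\end{abstract}

\section{Introduction}
In the models of Wilson and Cowan \cite{wilson-cowan:73} and of Amari \cite{amari:77}, the cortex is a continuum whose points interact through an integral operator acting on their firing rates. The time-independent solutions are called persistent states. They serve as models of working memory and of the response of a cortical area to a steady stimulus, so one wants to know how many there are and how they move with the parameters.

The main global result of Veltz and Faugeras \cite[Proposition 2.9]{veltz-faugeras:09} addresses these questions for a bounded cortex, with no assumption of symmetry or translation invariance on the connectivity. Two of its five parts are estimates. The other three, which assert existence, parity and connectedness, are topological. They can be obtained from the literature in two ways.

The first way, taken in \cite{veltz-faugeras:09}, is the degree of Leray and Schauder \cite{leray-schauder:34}. Existence is imported from \cite{faugeras-veltz-etal:09}, parity comes from homotopy invariance and the index formula, and connectedness is an instance of the continuation theorem. The deduction is brief, but it rests on the construction of the Brouwer degree and on its extension to infinite dimension.

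The second way is to use a lighter tool for each property. Existence follows from Schauder's theorem, hence from Brouwer's, which has short analytic proofs \cite{milnor:78,rogers:80,lax:99,krylov:25}. Parity follows from the Sard--Smale theorem and the classification of compact one-dimensional manifolds \cite{milnor:65,smale:65}. Connectedness is a form of Browder's theorem \cite{browder:60,amster:21}. Solan and Solan \cite{solan-solan:21} derive that theorem from Brouwer's by way of a separation property of compact sets, which takes up most of their proof. This route thus needs three separate developments.

We obtain the three properties from a single computation, after removing the infinite dimension once and for all. There are three lemmas, each proved in full. Their statements are of a classical kind, and their proofs draw on the following earlier ideas.
\begin{itemize}
\item Lemma \ref{lemma:reduction} splits the connectivity into a part of finite rank and a small part. This is the Lyapunov--Schmidt method, in the non-local form used by Cesari \cite{cesari:64}.
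\item Lemma \ref{lemma:count} counts fixed points with the integral by which Heinz \cite{heinz:59} defines the degree. Its value is a case of the change of variables formula for non-injective maps \cite{baez-duarte:93,lax:99}, and the Gaussian weight is familiar on Wiener space \cite{ustunel-zakai:00}. We evaluate it by the device of Milnor and Rogers \cite{milnor:78,rogers:80}, also used by Krylov \cite{krylov:25}, with an entire function in place of their polynomial.
\item Lemma \ref{lemma:connected} lets the parameter depend on the unknown, as in Granas's topological transversality \cite{granas-dugundji:03}, and takes a fixed point in one more dimension, as in \cite{solan-solan:21}. The idea that a minimal essential set is connected goes back to Kinoshita \cite{kinoshita:52}, and our notion of essential set is modeled on Holszty\'nski's universal maps \cite{holsztynski:67}.
\end{itemize}
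Our contribution is to combine these ideas so that neither a degree, nor Sard's theorem, nor a separation property, nor a limit of approximate solutions is needed.

Section \ref{section:general} states the result and proves the two estimates. Section \ref{section:reduction} contains the reduction, and section \ref{section:exploring} completes the proof. Section \ref{section:example}, on which the proof does not depend, examines the hypothesis of the parity statement.

\section{General framework}\label{section:general}
Consider $p$ populations on a nonempty bounded open set $\Omega\subset\R^d$. Once the time constants and thresholds are absorbed into the data, the persistent states are the solutions $\mV:\Omega\to\R^p$ of
\begin{equation}\label{eq:bump}
\mV=\mR(\mV,\lambda)\overset{\rm def}{=}\mJ\cdot\mS(\lambda\mV)+\mI,
\qquad
[\mJ\cdot\mU](\mr)=\int_\Omega\mJ(\mr,\mr')\mU(\mr')\,d\mr'.
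\end{equation}
Here $\mJ$ is the connectivity, $\mI$ the input and $\lambda$ the slope. The map $\mS$ applies the sigmoid $S(x)=1/(1+e^{-x})$ to each coordinate. We put $S_0=S-\frac12$ and define $\mS_0$ accordingly.

\subsection{The functional setting}
The hypotheses are those of \cite[section 2]{veltz-faugeras:09}. The set $\Omega$ has the cone property, $m$ is an integer with $2m>d$, and
\[
\mV,\ \mI\in\mF=\mW^{m,2}(\Omega,\R^p),\qquad
\mJ\in\mW^{m,2}(\Omega\times\Omega,\R^{p\times p}).
\]
The Hilbert norm of $\mF$ is given by $\norm{\mV}_\mF^2=\sum_{|\alpha|\le m}\norm{D^\alpha\mV}_2^2$, where $\norm{\cdot}_2$ is the norm of $\mL^2=\mL^2(\Omega,\R^p)$. Under these hypotheses the Sobolev imbedding theorem \cite[Chapter V]{adams:75} says that $\mF$ is continuously included in $\mL^\infty$.

We measure the connectivity by the number $\kappa\ge0$ defined by
\[
\kappa^2=\sum_{|\alpha|\le m}\ \sum_{i,j=1}^p\int_{\Omega\times\Omega}
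\left|D^\alpha_\mr J_{ij}(\mr,\mr')\right|^2d\mr\,d\mr'.
\]
The quantity $\norm{\mJ}_\mF^2$ of \cite{veltz-faugeras:09} consists of these terms and of others involving derivatives in $\mr'$, so $\kappa\le\norm{\mJ}_\mF$.

\begin{lemma}\label{lemma:R}
The operator $\mJ:\mL^2\to\mF$ is compact and has norm at most $\kappa$. The map $\mR:\mF\times\R\to\mF$ is $C^1$.
\end{lemma}
\begin{proof}
This routine verification is done in appendix \ref{appendix:operators}.
\end{proof}

From $0<S<1$ and $0<S'=S(1-S)\le\frac14$ we also get
\begin{equation}\label{eq:S}
\norm{\mS(\lambda\mV)}_2\le\sqrt{p|\Omega|},\qquad
\norm{\mS(\lambda\mV)-\mS(\lambda\mU)}_2\le\frac{|\lambda|}{4}\norm{\mV-\mU}_\mF.
\end{equation}

\subsection{Five properties of the persistent states}
Let $F(\mV,\lambda)=\mV-\mR(\mV,\lambda)$ and $\mB_\lambda=\{\mV\in\mF\,|\,F(\mV,\lambda)=0\}$. The only element of $\mB_0$ is $\mV_0^f=\mJ\cdot\mS(0)+\mI$. A state $\mV\in\mB_\lambda$ is \emph{non-critical} if $D_\mV F(\mV,\lambda)$ is invertible.

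\begin{proposition}[Veltz--Faugeras]\label{prop:main}
Let $\lambda\ge0$.
\begin{enumerate}
\item Every $\mV\in\mB_\lambda$ satisfies
\[
\norm{\mV-\mV_0^f}_\mF\le\kappa\sqrt{p|\Omega|\,S_0\left(\frac{\lambda^2B_1^2}{p|\Omega|}\right)},
\qquad B_1=\kappa\sqrt{p|\Omega|}+\norm{\mI}_\mF.
\]
\item If $\lambda\kappa<4$, then $\mB_\lambda$ has exactly one element.
\item $\mB_\lambda$ is not empty.
\item Given an even number of distinct non-critical elements of $\mB_\lambda$, there is an element of $\mB_\lambda$ different from all of them.
\item For $0\le a<b$, the set $\mB=\bigcup_{\lambda\in[a,b]}\mB_\lambda\times\{\lambda\}$ has a connected component which meets $\mB_\lambda\times\{\lambda\}$ for every $\lambda\in[a,b]$, in particular for $\lambda=a$ and $\lambda=b$.
\end{enumerate}
\end{proposition}

\begin{remark}
The bound in part 1 increases with $\kappa$, so it implies the bound of \cite{veltz-faugeras:09}, which has $\norm{\mJ}_\mF$ in place of $\kappa$. Part 2 covers the condition $\lambda\norm{\mJ}_\mF<1$ given there. The word ``non-critical'' is absent from the statement of part 4 in \cite{veltz-faugeras:09}, but it is assumed in the proof. Without it the statement is false, see proposition \ref{prop:two}.
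\end{remark}

\begin{proof}
We treat parts 1 and 2 here, and the others in section \ref{subsection:back}.
\begin{enumerate}
\item By \eqref{eq:bump} and \eqref{eq:S}, $\norm{\mV}_2\le\norm{\mV}_\mF\le B_1$. Put $y=\lambda^2B_1^2/(p|\Omega|)$. Since $\mV-\mV_0^f=\mJ\cdot\mS_0(\lambda\mV)$ and $|S_0(x)|\le\min(\frac12,\frac{|x|}{4})$, we have\footnote{The two bounds in this minimum are also in the appendix of \cite{veltz-faugeras:09}. We observe that they already imply part 1.}
\[
\norm{\mV-\mV_0^f}_\mF^2\le\kappa^2\,p|\Omega|\,\min\left(\frac14,\frac{y}{16}\right).
\]
On $\R^+$ the function $S_0$ is concave and increasing, with $S_0(0)=0$ and $S_0(4)>S_0(\log3)=\frac14$. Hence $\min(\frac14,\frac{y}{16})\le S_0(y)$.
\item By \eqref{eq:S}, $\mR(\cdot,\lambda)$ is a contraction of $\mF$, of ratio at most $\lambda\kappa/4$.
\end{enumerate}
\end{proof}

\section{Exact reduction to a finite system}\label{section:reduction}
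In \cite[section 4]{veltz-faugeras:09} a finite system is obtained by replacing $\mJ$ with a nearby kernel of finite rank, which changes the solutions. We keep the remainder instead. Since it is small, the argument of part 2 applies to it.

\begin{lemma}\label{lemma:reduction}
Let $c>0$ and $\Lambda=(-c,c)$. There are a finite dimensional subspace $E\ne\{0\}$ of $\mF$, a $C^1$ map $\Phi:E\times\Lambda\to\mF$ and a bounded $C^1$ map $f:E\times\Lambda\to E$ such that, for each $\lambda\in\Lambda$:
\begin{enumerate}
\item $\Phi(\cdot,\lambda)$ maps the set of fixed points of $f(\cdot,\lambda)$ bijectively onto $\mB_\lambda$;
\item if $\Phi(u,\lambda)$ is a non-critical state, then $\det(\Id-D_uf(u,\lambda))\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\mJ$ is compact, finitely many balls of $\mF$ of radius $1/c$ cover the image of the unit ball of $\mL^2$. Choose $E$ containing their centers. Let $P$ be the orthogonal projection of $\mF$ onto $E$, and $Q=\Id-P$. Then $Q\mJ:\mL^2\to\mF$ has norm at most $1/c$, so by \eqref{eq:S} the map $Q\mR(\cdot,\lambda)$ is $\frac14$-Lipschitz for $\lambda\in\Lambda$. For $(u,\lambda)\in E\times\Lambda$ the equation
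\begin{equation}\label{eq:Phi}
\mV=u+Q\mR(\mV,\lambda)
\end{equation}
therefore has a unique solution $\mV=\Phi(u,\lambda)$. Since $\norm{QD_\mV\mR}\le\frac14$, the operator $\Id-QD_\mV\mR$ is invertible, and $\Phi$ is $C^1$ by the implicit function theorem.

The map $f(u,\lambda)=P\mR(\Phi(u,\lambda),\lambda)$ is $C^1$ and bounded by $B_1$. Equation \eqref{eq:Phi} gives
\begin{equation}\label{eq:identities}
P\Phi(u,\lambda)=u,\qquad F(\Phi(u,\lambda),\lambda)=u-f(u,\lambda).
\end{equation}
Thus $\Phi(\cdot,\lambda)$ is injective, and $\Phi(u,\lambda)\in\mB_\lambda$ if and only if $u=f(u,\lambda)$. Moreover each $\mV\in\mB_\lambda$ solves \eqref{eq:Phi} with $u=P\mV$, so it equals $\Phi(P\mV,\lambda)$. This proves the first claim.

Differentiating \eqref{eq:identities} shows that $D_u\Phi$ is injective and that $\Id-D_uf=D_\mV F\circ D_u\Phi$. This proves the second.
\end{proof}

\section{Counting and connecting the persistent states}\label{section:exploring}
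We identify $E$ with $\R^N$. The next two lemmas concern arbitrary bounded $C^1$ maps.

\subsection{The case of a fixed slope}

\begin{lemma}\label{lemma:count}
Let $h:\R^N\to\R^N$ be bounded and $C^1$. Suppose that $h$ has exactly $k\ge0$ fixed points $x_1,\dots,x_k$, and that each $\det(\Id-Dh(x_i))$ is nonzero, with sign $s_i=\pm1$. Then
\[
s_1+\dots+s_k=1,
\]
so $k$ is odd. In particular $k=0$ is impossible: every bounded $C^1$ map of $\R^N$ into itself has a fixed point.
\end{lemma}
\begin{proof}
Let $M=\sup|h|$. Take a smooth compactly supported $\chi:\R^N\to[0,1]$ equal to $1$ for $|x|\le M+1$. The fixed points of $h$ and of $\chi h$ all lie in the ball $|x|\le M$, near which the two maps agree. We may therefore assume that $h$ vanishes outside a closed ball $K$.

For $n\ge1$ and $z\in\mathbb{C}^N$ let $\gamma_n(z)=n^N\exp\left(-\pi n^2(z_1^2+\dots+z_N^2)\right)$. On $\R^N$ this is a probability density, which concentrates at $0$ as $n\to\infty$. Define
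\[
A_n(t)=\int_{\R^N}\gamma_n\big(x-th(x)\big)\,\det\big(\Id-tDh(x)\big)\,dx,\qquad t\in\mathbb{C}.
\]
We compute $A_n(1)$ in two ways.

Outside $K$ the integrand is $\gamma_n(x)$, whatever $t$ is. On $K$ it is continuous in $(x,t)$ and entire in $t$. Hence $A_n$ is entire. If $t$ is real and $|t|\sup\norm{Dh}<1$, the map $x\mapsto x-th(x)$ is a bijection of $\R^N$ by the contraction principle, and its Jacobian determinant is positive. The ordinary change of variables formula then gives $A_n(t)=\int\gamma_n=1$. An entire function which is constant on an interval is constant, so
\[
A_n(1)=1.
\]

Now let $g(x)=x-h(x)$. By the inverse function theorem there are disjoint open balls $U_i\ni x_i$ which $g$ maps diffeomorphically onto neighborhoods of $0$. The contribution of $U_i$ to $A_n(1)$ is $s_i\int_{g(U_i)}\gamma_n$, which tends to $s_i$ as $n\to\infty$. On the closed set $W=\R^N\setminus\bigcup_iU_i$ the map $g$ does not vanish, and $g(x)=x$ outside $K$. So $|g|\ge\delta$ on $W$ for some $\delta>0$, and the contribution of $W$ has modulus at most
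\[
n^Ne^{-\pi(n^2-1)\delta^2}\int_{\R^N}\gamma_1(g(x))\,|\det Dg(x)|\,dx.
\]
The integral is finite and independent of $n$, so this tends to $0$. Thus $1=\lim_nA_n(1)=s_1+\dots+s_k$.
\end{proof}

\subsection{The case of a varying slope}

\begin{lemma}\label{lemma:connected}
Let $\Lambda$ be an open interval containing $[a,b]$, and let $f:\R^N\times\Lambda\to\R^N$ be bounded and $C^1$. Then
\[
Z=\{(u,\lambda)\in\R^N\times[a,b]\ |\ u=f(u,\lambda)\}
\]
has a connected subset whose projection on the $\lambda$-axis is $[a,b]$.
\end{lemma}
\begin{proof}
The set $Z$ is closed and bounded, hence compact. Call any $C^1$ function $\ell:\R^N\times\R\to[a,b]$ a \emph{feedback}. Call a closed set $C\subset Z$ \emph{essential} if, for every feedback $\ell$, it meets the closed set
\[
G_\ell=\{(u,\lambda)\ |\ \lambda=\ell(u,\lambda)\}.
\]
Constant feedbacks show that an essential set projects onto $[a,b]$. It suffices to find a connected one.

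The set $Z$ is essential. Indeed, by lemma \ref{lemma:count} the bounded $C^1$ map
\[
(u,\lambda)\mapsto\big(f(u,\ell(u,\lambda)),\ \ell(u,\lambda)\big)
\]
of $\R^{N+1}$ has a fixed point, and this point lies in $Z\cap G_\ell$.

If $(C_j)$ is a chain of essential sets, then for each $\ell$ the sets $C_j\cap G_\ell$ form a chain of nonempty compact sets, so they have a common point. Hence $\bigcap_jC_j$ is essential. By Zorn's lemma there is a minimal essential set $C$.

Suppose that $C$ is the union of two disjoint nonempty closed sets $C_1$ and $C_2$. By minimality there are feedbacks $\ell_1,\ell_2$ with $C_i\cap G_{\ell_i}=\emptyset$. Take a smooth $\chi:\R^{N+1}\to[0,1]$ equal to $1$ on $C_1$ and to $0$ on $C_2$. Then $\ell=\chi\ell_1+(1-\chi)\ell_2$ is a feedback which agrees with $\ell_i$ on $C_i$. So $C\cap G_\ell=\emptyset$, a contradiction. Therefore $C$ is connected.
\end{proof}

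\subsection{Back to the field equation}\label{subsection:back}
We can now prove parts 3, 4 and 5 of proposition \ref{prop:main}.

\begin{proof}
Apply lemma \ref{lemma:reduction}, with $c>\lambda$ for parts 3 and 4 and with $c>b$ for part 5.
\begin{enumerate}
\setcounter{enumi}{2}
\item By lemma \ref{lemma:count} the map $f(\cdot,\lambda)$ has a fixed point $u$, and $\Phi(u,\lambda)\in\mB_\lambda$.
\item If the given states made up all of $\mB_\lambda$, then $f(\cdot,\lambda)$ would have an even number of fixed points, with $\det(\Id-D_uf)\ne0$ at each. This contradicts lemma \ref{lemma:count}.
\item The continuous map $(u,\lambda)\mapsto(\Phi(u,\lambda),\lambda)$ sends the set given by lemma \ref{lemma:connected} to a connected subset of $\mB$ which projects onto $[a,b]$. Take the component of $\mB$ containing it.
\end{enumerate}
\end{proof}

\section{One population with uniform connections}\label{section:example}

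\subsection{A field with two persistent states}
Part 4 fails if one of the given states is allowed to be critical.

\begin{proposition}\label{prop:two}
Let $p=d=m=1$, $\Omega=(0,1)$, $\mJ\equiv\frac{16}{3}$, $\mI\equiv\log3-4$ and $\lambda=1$. Then $\mB_\lambda$ has exactly two elements.
\end{proposition}
\begin{proof}
The right-hand side of \eqref{eq:bump} does not depend on $\mr$. The persistent states are therefore the constants $v$ at which
\[
\varphi(v)=v-\tfrac{16}{3}S(v)-\log3+4
\]
vanishes. We have $\varphi'=\frac{16}{3}(S-\frac14)(S-\frac34)$, with $S(-\log3)=\frac14$ and $S(\log3)=\frac34$. So $\varphi$ increases strictly from $-\infty$ on $(-\infty,-\log3]$, decreases strictly on $[-\log3,\log3]$, and increases strictly afterwards. Since $\varphi(\log3)=0$, its zeros are $\log3$ and one point to the left of $-\log3$.
\end{proof}

\subsection{Discussion}
An arbitrarily small change of the input removes this behavior, in any field. Fix $\lambda$ and, in the proof of lemma \ref{lemma:reduction}, replace $\mI$ by $\mI+y$ with $y\in E$. Then $\Phi$ is unchanged and $f$ becomes $f+y$. Sard's theorem says that the critical values of a $C^1$ map of $\R^N$ into itself form a null set. So almost every $y$ is a regular value of $u\mapsto u-f(u,\lambda)$. For such $y$ the fixed points of $f(\cdot,\lambda)+y$ are isolated and form a compact set. By lemma \ref{lemma:count} the number of persistent states is then finite and odd.

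\begin{remark}
Part 4 is invoked in the proof of the turning point property \cite[Proposition 3.3]{veltz-faugeras:09}, to pass from two solutions $0$ and $\mV\ne0$ of $\mV=\mJ\cdot\mS_0(\lambda\mV)$ to a third one. That step remains valid when $\mV$ is critical, because $S_0$ is odd and $-\mV$ is a solution too.
\end{remark}

\section{Conclusion}
On a bounded range of slopes, the persistent states of a neural field correspond exactly to the fixed points of a bounded $C^1$ map of $\R^N$. Their topological properties then all come from the identity $A_n(1)=1$. Parity is obtained by letting $n\to\infty$, existence is the remark that $0$ is even, and connectedness follows from existence in dimension $N+1$.

The proof is short because it uses two features of the model that degree theory ignores. The sigmoid is globally Lipschitz, which makes the reduction exact, and it is smooth, so that no map has to be approximated. In return we obtain no index on general open sets, and we do not reprove the global bifurcation theorem of Rabinowitz, which \cite[section 3]{veltz-faugeras:09} quotes to study individual branches.

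\appendix
\section{Regularity of the operators}\label{appendix:operators}
This appendix contains the proof of lemma \ref{lemma:R}.

\begin{proof}
For $|\alpha|\le m$ let $\mJ_\alpha$ be the integral operator on $\mL^2$ with kernel $D_\mr^\alpha\mJ$. It is Hilbert--Schmidt, and its Hilbert--Schmidt norm is the $\mL^2$ norm of its kernel. Let $\psi$ and $\mU$ be smooth $\R^p$-valued functions with compact support in $\Omega$. Testing the weak derivative $D_\mr^\alpha J_{ij}$ against $\psi_i(\mr)U_j(\mr')$ and summing over $i,j$ gives
\[
\langle\mJ\cdot\mU,D^\alpha\psi\rangle_2=(-1)^{|\alpha|}\langle\mJ_\alpha\cdot\mU,\psi\rangle_2.
\]
By density this holds for all $\mU\in\mL^2$. Hence $D^\alpha(\mJ\cdot\mU)=\mJ_\alpha\cdot\mU$, and $\mJ$ is bounded from $\mL^2$ to $\mF$. For an orthonormal basis $(e_q)$ of $\mL^2$,
\[
\sum_q\norm{\mJ\cdot e_q}_\mF^2=\sum_{|\alpha|\le m}\sum_q\norm{\mJ_\alpha\cdot e_q}_2^2=\kappa^2.
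\]
So $\mJ:\mL^2\to\mF$ is Hilbert--Schmidt, hence compact, and its norm is at most $\kappa$.

Since $|S''|\le1$, we have $|S(x+y)-S(x)-S'(x)y|\le y^2$ and $|S'(x+y)-S'(x)|\le|y|$ for all real $x,y$. Therefore $\mU\mapsto\mS(\mU)$ is $C^1$ from $\mL^\infty$ to itself. The map $\mR-\mI$ is the composition of the continuous bilinear map $(\mV,\lambda)\mapsto\lambda\mV$ from $\mF\times\R$ to $\mL^\infty$, of $\mS$, of the inclusion $\mL^\infty\subset\mL^2$, and of $\mJ$. Hence $\mR$ is $C^1$.
\end{proof}

\end{document}
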